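\documentclass{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\def\logic{{\sf Ev}}
\def\peq{\preccurlyeq}
\def\seq{\succcurlyeq}
\def\nA{{[A]}}
\def\pA{{\langle A\rangle}}
\def\nB{{[B]}}
\def\pB{{\langle B\rangle}}
\def\nE{{[E]}}
\def\L{\mathcal{L}}
\def\M{\mathcal{M}}
\def\K{\mathcal{K}}
\def\F{\mathcal{F}}
\def\C{\mathcal{C}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\OO{\mathbb{O}}
\def\phi{\varphi}
\def\emp{\varnothing}
\def\up{{\uparrow}}
\newcommand{\ts}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{Conditional belief and evidence addition\\ in neighborhood structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van Benthem, Fern\'andez-Duque and Pacuit axiomatized four logics of evidence, belief and safe belief. They left open three conjectures on strong completeness and finite models, and the problem of axiomatizing the richer language needed to describe changes of evidence. We prove the conjectures and solve the problem for evidence addition. For the language with conditional belief and evidence addition, we give sound and strongly complete systems for all evidence models, for uniform models, and for the largest classes of flat and of flat uniform models that are closed under addition. The proposed recursion law for belief fails on infinite models, and we replace it by one that is always valid. All four logics are decidable, and the flat ones are complete for finite evidence models. Static satisfiability is {\sc ExpTime}-complete in the non-uniform cases and {\sc PSpace}-complete in the uniform ones.
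\end{abstract}

\section{Introduction}

An agent who consults several fallible sources must form her beliefs from material that may be inconsistent. Van Benthem and Pacuit \cite{BP} describe her situation by a neighborhood structure. Pieces of evidence are sets of worlds, and she believes what follows from every maximal consistent collection of them. The evidence also orders the worlds by plausibility, much as in premise semantics for conditionals \cite{Lewis}.

The logic of evidence and belief was axiomatized by van Benthem, Fern\'andez-Duque and Pacuit in \cite{BFP12}, and they added the plausibility modality in \cite{BFP}. The main theorem of the latter paper concerns four logics, for general, flat, uniform, and flat uniform models. The first three are shown to be strongly complete for their intended models, and the fourth weakly complete. The authors conjecture that the fourth is strongly complete too, that the flat logic has finite intended models, and that the two non-flat logics have finite models when belief and plausibility are primitive relations. They also ask about complexity, and about an axiomatization of the conditional beliefs that arise when evidence is added. Without such an axiomatization, recursion laws give only relative completeness theorems, as in \cite{BP}.

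Our main contribution is a strong completeness theorem for the whole language, including conditional belief and evidence addition (Theorem \ref{main}). Two obstacles have to be removed first. The recursion law for belief stated in \cite[Section 7]{BFP} is not valid, because infinitely many pieces of evidence may exclude a proposition although no finitely many do. We repair it with one more parameter. Also, flatness is not preserved by evidence addition, so in the dynamic language the flat class must be replaced by its largest subclass that is. We call its members \emph{stably flat}; they include all finite models.

Our second contribution is to obtain finite models and exact complexity bounds (Theorems \ref{finite} and \ref{complexity}). For the original language the difference between flat and stably flat models disappears, and we prove all three conjectures of \cite{BFP} (Theorem \ref{basic}).

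\medskip
The closest later work is that of Baltag, Bezhanishvili, \"Ozg\"un and Smets \cite{BBOS16,BBOS22}, who prove completeness, decidability and the finite model property for topological evidence logics; see also \cite{BO} for relational evidence. These papers work with uniform models and redefine belief so that it is always consistent. We keep the original semantics and allow evidence to vary between worlds. We borrow several ideas. The use of two copies of a model to hide evidence sets occurs in \cite{BBOS22}. Our cut and caution axioms refine rules of \cite{KLM}, and our chains are ranked models in the spirit of \cite{LM}. The definition of conditionals from an $\sf S4$ modality goes back to \cite{Bou}, and type elimination to \cite{Pratt}.

\medskip
Section \ref{logics} introduces the languages and logics. Section \ref{rep} proves a representation theorem, which lets us construct evidence and belief separately. Section \ref{syn} extracts the pieces of this construction from the axioms, and Section \ref{comp} assembles them. Section \ref{fin} treats finite models and upper bounds, Section \ref{bas} returns to the language of \cite{BFP}, and Section \ref{conc} concludes.

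\section{Logics of evidence and conditional belief}\label{logics}

\begin{definition}
The dynamic language $\L^+$ is generated from atoms $p$ by
\[p\mid\neg\phi\mid\phi\wedge\psi\mid\nA\phi\mid\nE\phi\mid\Box\phi\mid\nB^{\phi,\alpha,\beta}\psi\mid[+\theta]\phi .\]
The static language $\L^*$ omits $[+\theta]$. Formulas $\nB^{\phi,\alpha,\beta}\psi$ are \textbf{belief formulas}. Trailing superscripts $\top$ are dropped, which gives $\nB^{\phi,\alpha}$, $\nB^\phi$ and $\nB$. The basic language $\L$ is the part of $\L^*$ whose only belief operator is $\nB$.
\end{definition}

Here $\Box$ is the safe belief modality $[\peq]$ of \cite{BFP}. The duals of $\Box,\nA,\nB$ are $\Diamond,\pA,\pB$, and $\Box_\phi\psi$ abbreviates $\Box(\phi\to\psi)$. In a preorder, $\up v=\{u: v\peq u\}$, an \emph{upset} is an upward closed set, and a \emph{cluster} is an equivalence class of mutually related points. A point $v\in P$ is \emph{maximal in $P$} if $v\peq u\in P$ implies $u\peq v$.

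\subsection{Scenarios and models}

\begin{definition}
Let $\F$ be a family of subsets of $W$ with $W\in\F$, and let $P\subseteq W$. A subfamily $\X$ has the \textbf{$P$-fip} if $P\cap\bigcap\X_0\neq\emp$ for all finite $\X_0\subseteq\X$. A \textbf{$P$-scenario} is a maximal subfamily with the $P$-fip. Its \textbf{core} is $P\cap\bigcap\X$. It \textbf{entails} $Q$ if its core is included in $Q$, and it \textbf{finitely entails} $Q$ if $P\cap\bigcap\X_0\subseteq Q$ for some finite $\X_0\subseteq\X$.
\end{definition}

There are no $\emp$-scenarios. By Zorn's lemma, each family with the $P$-fip extends to a $P$-scenario. We often use the following immediate fact:
\begin{equation}\label{restrict}
\text{if $P'\subseteq P$, then a $P$-scenario with the $P'$-fip is a $P'$-scenario.}
\end{equation}
Put $\F[v]=\{X\in\F:v\in X\}$. The \emph{specialization order} of $\F$ is given by $v\peq u$ iff $\F[v]\subseteq\F[u]$.

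\begin{definition}
An \textbf{evidence model} is a triple $\M=\langle W,E,V\rangle$, where $W\neq\emp$, $V$ is a valuation, and each $E(w)$ is a family of non-empty subsets of $W$ with $W\in E(w)$. Its plausibility order $\peq$ is the specialization order of $\bigcup_wE(w)$. Write $\ts\phi$ for the truth set of $\phi$. The modality $\nA$ is universal, $\Box$ is the box of $\peq$, and:
\begin{itemize}
\item $w\models\nE\phi$ iff some $X\in E(w)$ is included in $\ts\phi$;
\item $w\models\nB^{\phi,\alpha,\beta}\psi$ iff each $\ts\phi$-scenario of $E(w)$ that entails $\ts\alpha$ and finitely entails $\ts\beta$ also entails $\ts\psi$;
\item $w\models[+\theta]\phi$ iff $\ts\theta=\emp$ or $\M^{+\theta},w\models\phi$, where $\M^{+\theta}$ results from adding $\ts\theta$ to every $E(v)$.
\end{itemize}
\end{definition}

Thus $\nB$, $\nB^\phi$ and $\nB^{\phi,\alpha}$ are the operators of \cite{BFP}, and only the parameter $\beta$ is new.\footnote{We read the ``maximally $\phi$-compatible'' families of \cite[Section 7]{BFP} as the $\phi$-scenarios defined in that section. The counterexample in Section \ref{addition} also works if compatibility means non-empty intersection. All numbered references to \cite{BFP} are to the arXiv version.} We often write $\phi$ for $\ts\phi$.

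\begin{lemma}\label{cores}
Let $\peq$ be the specialization order of $\F$.
\begin{enumerate}
\item If $v$ is in the core of a $P$-scenario $\X$, then $\X=\F[v]$, the core is $P\cap\up v$, and $v$ is maximal in $P$.
\item If all $(P\setminus Q)$-scenarios have non-empty cores, then each $P$-scenario that entails $Q$ finitely entails it.
\item Suppose all $P$-scenarios have non-empty cores. Then all $P$-scenarios entailing $Q$ entail $Y$ iff each $u\in P$ with $P\cap\up u\subseteq Q$ lies below some $v\in P$ with $P\cap\up v\subseteq Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The family $\F[v]$ has the $P$-fip and includes $\X$, so it equals $\X$. Any $u\in P\cap\up v$ is then in the core too, so $\F[u]=\F[v]$.

(2) Otherwise it is a $(P\setminus Q)$-scenario with empty core, by \eqref{restrict}.

(3) From left to right, extend $\F[u]$ to a $P$-scenario. It entails $Q$, hence $Y$, and by (1) any $v$ in its core will do. Conversely, let $u$ be in the core of a scenario entailing $Q$. The resulting $v$ lies in this core, which is therefore $P\cap\up v\subseteq Y$.
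\end{proof}

\subsection{Evidence addition}\label{addition}

Fix $\theta$, and write $\chi^+$ for $[+\theta]\chi$. The recursion law for belief in \cite{BFP} is
\[(\nB\psi)^+\leftrightarrow\big(\pA\theta\to\nB^{\theta}\psi^+\wedge\nB^{\top,\neg\theta}\psi^+\big).\]
It fails in the following model $\M_0$. The worlds are $\mathbb N\cup\{\infty\}$, the evidence at each world consists of the sets $\{n,n+1,\dots,\infty\}$ for $n\in\mathbb N$, and $V(p)=\mathbb N$. Take $\theta=p$ and $\psi=\bot$. The only $\top$-scenario has core $\{\infty\}$, so $\nB^{\top,\neg p}\bot$ is false. After $p$ is added, the only $\top$-scenario has empty core, so $[+p]\nB\bot$ is true.

What matters is whether \emph{finitely many} members of a scenario exclude the new evidence. This notion of incompatibility is already present in \cite{BP}, and our third parameter builds it into conditional belief.

\begin{lemma}\label{add}
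The $P$-scenarios of $\F\cup\{H\}$ are the families $\X\cup\{H\}$, where $\X$ is a $(P\cap H)$-scenario of $\F$, together with the $P$-scenarios of $\F$ that finitely entail $W\setminus H$.
\end{lemma}

\begin{proof}
The family $\X\cup\{H\}$ has the $P$-fip iff $\X$ has the $(P\cap H)$-fip. This identifies the scenarios containing $H$. A family omitting $H$ is a $P$-scenario of $\F\cup\{H\}$ iff it is a $P$-scenario of $\F$ and adding $H$ destroys the $P$-fip.
\end{proof}

Our \emph{recursion laws} are the formulas $\chi^+\leftrightarrow(\pA\theta\to\rho)$, for the following $\chi$ and $\rho$:
\[
\begin{array}{l|l@{\qquad\quad}l|l}
\chi&\rho&\chi&\rho\\\hline
p&p&\nA\psi&\nA\psi^+\\
\neg\psi&\neg\psi^+&\nE\psi&\nE\psi^+\vee\nA(\theta\to\psi^+)\\
\phi\wedge\psi&\phi^+\wedge\psi^+&\Box\psi&(\theta\wedge\Box_\theta\psi^+)\vee(\neg\theta\wedge\Box\psi^+)\\
&&\nB^{\phi,\alpha,\beta}\psi&\nB^{\phi^+\wedge\theta,\alpha^+,\beta^+}\psi^+\wedge\nB^{\phi^+,\alpha^+,\beta^+\wedge\neg\theta}\psi^+
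\end{array}
\]
They are valid on all evidence models. For belief this is Lemma \ref{add}. For $\Box$, note that adding $H$ removes from $\peq$ just the pairs $(w,v)$ with $w\in H$ and $v\notin H$. The others are immediate. Eliminating innermost dynamic modalities first, we can compute a static equivalent of any formula of $\L^+$.

\subsection{Flat and uniform models}

\begin{definition}
An evidence model is \textbf{uniform} if $E$ is constant. It is \textbf{flat} if all $\top$-scenarios of all $E(w)$ have non-empty cores,\footnote{This is the property used in the proofs about flat evidence models in \cite{BFP}. The definition given there asks only that each member of $E(w)$ meet the core of some $\top$-scenario. Our flat models have that property, and our flat uniform models are concise in the sense of \cite{BFP}. So our completeness results hold for those larger classes too.} and \textbf{stably flat} if this holds for $\phi$-scenarios for every formula $\phi$. The classes $\K_g,\K_\flat,\K_u,\K_{\flat u}$ consist of all evidence models, the stably flat ones, the uniform ones, and the stably flat uniform ones.
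\end{definition}

It makes no difference whether $\phi$ ranges over $\L^*$ or $\L^+$. Finite models are stably flat. The model $\M_0$ is flat while $\M_0^{+p}$ is not. So the validities of flat models are not even closed under necessitation for $[+p]$: they include $\pB\top$ but not $[+p]\pB\top$. Stable flatness is exactly what is needed to avoid this.

\begin{lemma}\label{stable}
$\K_\flat$ is the largest class of flat models closed under evidence addition. Likewise, $\K_{\flat u}$ is the largest such class of flat uniform models.
\end{lemma}

\begin{proof}
Sets definable in $\M^{+\theta}$ are definable in $\M$, so addition preserves stable flatness by Lemma \ref{add}. It clearly preserves uniformity. By the same lemma, the core of a $\phi$-scenario of $\M$ is the core of a $\top$-scenario of $\M^{+\phi}$. So if all models $\M^{+\phi}$ are flat, then $\M$ is stably flat.
\end{proof}

\subsection{The logics}

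The \emph{common axioms and rules} are the tautologies, $\sf S5$ for $\nA$, $\sf S4$ for $\Box$, modus ponens, necessitation for $\nA$, and
\[\nA\phi\to\Box\phi,\qquad\nE\top,\qquad\neg\nE\bot,\qquad\nE\phi\wedge\nA(\Box\phi\to\psi)\to\nE\psi.\]
For $\lambda\in\{g,\flat,u,\flat u\}$, the logic $\logic^*_\lambda$ adds the schemes marked $\lambda$ below. Here $c$ stands for $\phi,\alpha,\beta$ and $c'$ for $\phi',\alpha',\beta'$.

\begin{center}\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lll}
Name&Scheme&Logics\\\hline
$\sf K$&$\nB^c(\psi\to\chi)\to(\nB^c\psi\to\nB^c\chi)$&$g,\flat,u$\\
\bf universality&$\nA\psi\to\nB^c\psi$&$g,\flat,u$\\
\bf success&$\nB^c(\phi\wedge\alpha\wedge\beta)$&$g,\flat,u$\\
\bf cut&$\nA\big(\phi'\to\phi\wedge(\beta\to\beta')\big)\wedge\nB^c(\phi'\to\alpha')\wedge\nB^{c'}\psi\to\nB^c(\phi'\to\psi)$&$g,\flat,u$\\
\bf plausibility&$\nB^c\psi\leftrightarrow\nB^{\Diamond\phi,\,\Box_\phi\alpha,\,\Box_\phi\beta}\,\Box_\phi\psi$&$g,\flat,u$\\\hline
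\bf finiteness&$\nB^c\psi\leftrightarrow\nB^{\phi,\alpha\wedge\beta}\psi$&$\flat$\\
\bf consistency&$\nB^\phi\bot\to\nA\neg\phi$&$\flat$\\
\bf flatness&$\nB^{\phi,\alpha}\bot\wedge\nE\alpha\to\nE(\alpha\wedge\neg\phi)$&$\flat$\\
\bf caution&$\nB^{\phi,\neg\theta}\bot\wedge\nB^{\phi,\theta\to\alpha}\psi\to\nB^{\phi\wedge\theta,\alpha}\psi$&$\flat$\\\hline
\bf $E$-uniformity&$\nE\psi\to\nA\nE\psi$&$u,\flat u$\\
\bf $B$-uniformity&$\nB^c\psi\to\nA\nB^c\psi$&$u$\\
\bf maximality&$\nB^c(\psi\to\Box_\phi\Diamond\psi)$&$u$\\
\bf locality&$\nB^c\psi\to\nB^{\phi,\top,\beta}(\Box_\phi\alpha\to\psi)$&$u$\\
\bf definability&$\nB^c\psi\leftrightarrow\nA\big(\phi\wedge\Box_\phi(\alpha\wedge\beta)\to\Diamond(\phi\wedge\Box_\phi\psi)\big)$&$\flat u$
\end{tabular}
\end{center}

The logic $\logic^+_\lambda$ has these schemes over $\L^+$, the recursion laws, and replacement of provable equivalents. A logic is \emph{strongly complete} for a class if every consistent set is satisfiable in that class.

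\begin{theorem}\label{sound}
$\logic^*_\lambda$ and $\logic^+_\lambda$ are sound for $\K_\lambda$.
\end{theorem}

\begin{proof}
The common axioms hold because evidence sets are non-empty upsets, and $\sf K$, universality, success and the uniformity schemes are clear. Replacement is sound because $\K_\lambda$ is closed under addition.

For \textbf{cut}, take a $\phi$-scenario that entails $\alpha$ and finitely entails $\beta$. If its core misses $\phi'$, we are done. Otherwise it is a $\phi'$-scenario by \eqref{restrict}. As such it entails $\alpha'$ and finitely entails $\beta'$, so it entails $\psi$.

For \textbf{plausibility}, an upset $X$ meets $\phi$ iff it meets $\Diamond\phi$, so these formulas have the same scenarios. Moreover, the inclusions $X\cap\phi\subseteq\gamma$, $X\subseteq\Box_\phi\gamma$ and $X\cap\Diamond\phi\subseteq\Box_\phi\gamma$ are equivalent. Apply this to intersections of evidence sets.

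Now let the model be stably flat. \textbf{Finiteness} follows from Lemma \ref{cores}(2), and \textbf{consistency} from the existence of $\phi$-scenarios for non-empty $\phi$. For \textbf{flatness}, an evidence set $X\subseteq\alpha$ that met $\phi$ would belong to a $\phi$-scenario, which would entail $\alpha$ and have a non-empty core. For \textbf{caution}, let $\X$ be a $(\phi\wedge\theta)$-scenario entailing $\alpha$, and extend it to a $\phi$-scenario $\Y$. The core of $\Y$ is non-empty, so by the first premise it meets $\theta$. Hence $\Y$ has the $(\phi\wedge\theta)$-fip, and $\Y=\X$. As a $\phi$-scenario it entails $\theta\to\alpha$, and so it entails $\psi$.

Finally, \textbf{maximality} and \textbf{locality} follow from Lemma \ref{cores}(1), and \textbf{definability} from Lemma \ref{cores}(2) and (3).
\end{proof}

\section{The representation theorem}\label{rep}

In an evidence model, the same sets determine evidence, belief and plausibility. We first separate these roles, and then show that this does not change the logic.

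\subsection{Layered models}

Let $\langle W,\peq\rangle$ be a non-empty preorder and $J$ a non-empty index set. Order $W\times J$ as a disjoint union of copies of $W$, and let $\pi$ be the projection to $W$. A \emph{pool} is a family of upsets of $W\times J$ containing $W\times J$. It is \emph{separating} if its specialization order is the order of $W\times J$. When we speak of $P$-scenarios of a pool, or of entailing $Q$, for $P,Q\subseteq W$, we mean $\pi^{-1}P$ and $\pi^{-1}Q$.

\begin{definition}
A \textbf{layered model} is a tuple $\langle W,\peq,E,F,V\rangle$. The $F(w)$ are pools with a common index set $J$. Each $E(w)$ contains $W$ and consists of non-empty projections of members of $F(w)$. Formulas of $\L^*$ are evaluated using $\peq$ for $\Box$, $E(w)$ for $\nE$, and the scenarios of $F(w)$ for belief.

The model is \textbf{uniform} if $E$ and $F$ are constant and the pool is separating. It is \textbf{stably flat} if, for all $\phi$ and $w$, all $\phi$-scenarios of $F(w)$ have non-empty cores.
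\end{definition}

\begin{theorem}\label{reptheo}
For every layered model $\M$ there are an evidence model $\M'$ with at most $3|W||J|$ worlds and a surjection $f:W'\to W$ such that $x$ and $f(x)$ satisfy the same formulas of $\L^*$. If $\M$ is uniform, stably flat, or both, then so is $\M'$.
\end{theorem}

\begin{proof}
Put $Z=W\times J$, and write $Y_k$ for $Y\times\{k\}$. Suppose first that $\M$ is not uniform. Let $W'=Z_0\cup Z_1\cup Z_2$, ordered as a disjoint union. Let $f$ be the projection to $W$, and pull back the valuation. For $x\in Z_k$ with $f(x)=w$, let $a,b$ be the two indices other than $k$. The family $E'(x)$ consists of the sets
\begin{itemize}
\item[(i)] $Y_a\cup Z_b$ and $Z_a\cup Y_b$, for $Y\in F(w)\cup\{\emp\}$;
\item[(ii)] $Y_a$ and $Y_b$, for $Y\in F(w)$ with $\pi[Y]\in E(w)$;
\item[(iii)] $Z_a\cup Z_b\cup U_k$, for all upsets $U$ of $Z$.
\end{itemize}
If $\M$ is uniform, let $W'=Z_0\cup Z_1$ and use only (i) and (ii), with $\{a,b\}=\{0,1\}$ at every world. In both cases we get non-empty upsets, among them $W'$.

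The derived plausibility order is the given order of $W'$. Indeed, each $Z_k$ is evidence somewhere, which separates different copies. Inside a copy, use (iii), or in the uniform case use (i) and the fact that the pool is separating. Thus $f[\up x]=\up f(x)$. Also, the $f$-images of the members of $E'(x)$ are exactly the members of $E(w)$, since the sets in (i) and (iii) have image $W$.

Let $P\subseteq W$, and let $\X$ be an $f^{-1}P$-scenario of $E'(x)$. We claim that it contains $Z_a$ or $Z_b$. If not, by maximality there is a finite $\X_0\subseteq\X$ such that $f^{-1}P\cap\bigcap\X_0$ misses both. This set is non-empty, so the third copy exists and all members of $\X_0$ are of kind (iii). But then $\bigcap\X_0$ includes $Z_a$, which meets $f^{-1}P$, a contradiction.

The traces of the members of $E'(x)$ on $Z_a$ are exactly the sets $Y_a$ with $Y\in F(w)\cup\{\emp\}$. A family containing $Z_a$ has the $f^{-1}P$-fip iff its traces do. Hence the scenarios containing $Z_a$ are exactly the families
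\[\{X\in E'(x):X\cap Z_a=Y_a\text{ for some }Y\in\Y\},\qquad\Y\text{ a $P$-scenario of }F(w).\]
The core of this family is the copy in $Z_a$ of the core of $\Y$, and the family finitely entails $f^{-1}Q$ iff $\Y$ finitely entails $Q$. The same holds for $Z_b$. Preservation of truth now follows by induction on formulas. The description of the cores then gives preservation of stable flatness.
\end{proof}

\subsection{Sums, steps and chains}

An \emph{assignment} on $\langle W,\peq\rangle$ gives a set $|\phi|\subseteq W$ to each formula in some subformula-closed part of $\L^*$, respecting the truth conditions for the Booleans, $\nA$ and $\Box$. A pool \emph{satisfies} a belief formula if it meets the truth condition with $|\cdot|$ in place of $\ts\cdot$. A layered model with $V(p)=|p|$ \emph{fits} the assignment if, for all $w$, all $\nE\phi$ and all belief formulas $b$ in its domain,
\[w\in|\nE\phi|\iff X\subseteq|\phi|\text{ for some }X\in E(w),\qquad w\in|b|\iff F(w)\text{ satisfies }b.\]
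In that case $\ts\phi=|\phi|$ throughout the domain, by induction. So our task is to build pools satisfying prescribed formulas.

The \emph{sum} of a non-empty family of pools $\F_k$ $(k\in K)$ with index set $J$ has index set $J\times K$. It consists of the whole space and the sets $Y\times\{k\}$ with $Y\in\F_k$. Its scenarios are the copies of scenarios of the summands, with the whole space added. So a sum satisfies a belief formula iff all its summands do. A sum of separating pools is separating. By repeating summands, we may use the same $K$ at all worlds.

\begin{definition}
The \textbf{rule} of $b=\nB^{\phi,\alpha,\beta}\psi$ is $r(b)=(|\Box\neg\phi|,|\Box_\phi\alpha|,|\Box_\phi\beta|;|\Box_\phi\psi|)$. A \textbf{step} is a triple $(S,T,N)$ of upsets of $W$ with $S\subseteq T\subseteq N$. It \textbf{obeys} a rule $(D,U,R;Y)$ if
\[S\subseteq D,\quad T\subseteq U\quad\text{and}\quad N\subseteq R\quad\text{together imply}\quad T\subseteq Y.\]
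Otherwise it \textbf{violates} the rule.
\end{definition}

Note that $D\subseteq U\cap R\cap Y$ in any rule. A step describes a single family of evidence, which is a scenario only for conditions that exclude $S$. Its total intersection corresponds to $T$, but its finite intersections never get below $N$.

\begin{lemma}\label{step}
For each step there is a pool $\F(S,T,N)$ with index set $\mathbb N\times\mathbb N$ such that:
\begin{enumerate}
\item every upset of $W$ is the projection of a member;
\item the pool satisfies $b$ iff the step obeys $r(b)$;
\item the pool is separating if $T\setminus S$ is empty or a cluster.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J=\mathbb N\times\mathbb N$, $J_n=\{n\}\times\mathbb N$, $*=(0,0)$ and $C=(T\setminus S)\times\{*\}$. Call $Y\subseteq W\times J$ \emph{small} if it misses $C$ and meets only finitely many of the sets $W\times J_n$. Call it \emph{large} if it includes $C$, includes $S\times\{j\}$ for cofinitely many $j\in J_0$, and includes $N\times J_n$ for cofinitely many $n$. The pool $\F$ consists of the upsets $Y$ that are small or large and satisfy
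\begin{equation}\label{cof}
\text{if $(u,i)\in Y\setminus C$ and $i\in J_n$, then $(u,j)\in Y$ for cofinitely many $j\in J_n$.}
\end{equation}
It contains $W\times J$ and is closed under finite intersections.

(1) For an upset $U$, take $U\times J_1$.

(2) We determine the $P$-scenarios with non-empty core. Each is of the form $\F[z]$ with $z=(u,i)$ and $u\in P$. Suppose $z\notin C$ and $i\in J_n$. The small set $W\times(J_n\setminus\{i,*\})$ omits $z$, and by \eqref{cof} adding it to $\F[z]$ preserves the $P$-fip. So $\F[z]$ is not a scenario.

Suppose $z\in C$. Then $\F[z]$ consists of the large members of $\F$. If $P$ meets $S$, we can add $W\times(J_0\setminus\{*\})$, so again $\F[z]$ is not a scenario. If $P$ misses $S$, consider the large members
\[Y_m=(T\times\{*\})\cup(S\times J_0)\cup\bigcup_{n\geq m}(N\times J_n)\qquad(m\geq1).\]
Each small set misses $Y_m\cap\pi^{-1}P$ for some $m$, so $\F[z]$ is a $P$-scenario. Its core is $(P\cap T)\times\{*\}$. The projection of a large set includes $N$, and $\pi[Y_m]=N$. So the scenario finitely entails $Q$ iff $P\cap N\subseteq Q$.

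Thus there is a $P$-scenario with non-empty core exactly when $P$ misses $S$ and meets $T$, and it is the one just described. Scenarios with empty core entail everything. The claim follows, since for an upset $X$ we have $X\cap|\phi|\subseteq|\gamma|$ iff $X\subseteq|\Box_\phi\gamma|$.

(3) Let $z=(u,i)\not\peq z'=(u',i')$, with $i\in J_n$. If $\up z$ misses $C$, take the small set $\up z\cup(W\times(J_n\setminus\{i,i',*\}))$. Otherwise $C\subseteq\up z$, because $C$ is a cluster, and we take the large set $\up z\cup(W\times(J\setminus\{i,i'\}))$. In both cases we have a member of $\F$ containing $z$ but not $z'$.
\end{proof}

These pools have scenarios with empty cores, so for flat models we use other ones. A \emph{chain} is a family of upsets of $W$ that contains $\emp$ and $W$ and is linearly ordered by inclusion. It is a pool with a singleton index set. Suppose it has a least member $T$ meeting $P$. Then it has just one $P$-scenario, with core $P\cap T\neq\emp$, and this scenario finitely entails whatever it entails.

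The \emph{steps of a finite chain} $\emp=T_0\subsetneq\dots\subsetneq T_m=W$ are the triples $(T_i,T_{i+1},T_{i+1})$. Only the step at which the chain first meets $|\phi|$ can violate $r(\nB^{\phi,\alpha,\beta}\psi)$. It follows that
\begin{equation}\label{chain}
\text{a finite chain satisfies $b$ iff all its steps obey $r(b)$.}
\end{equation}

\section{Syntactic properties of the logics}\label{syn}

Fix $\lambda$ and a maximal $\logic^*_\lambda$-consistent set $\Gamma_0$. Let $W$ consist of the maximal consistent sets that have the same formulas $\nA\phi$ as $\Gamma_0$. Put $\Gamma\peq\Delta$ iff $\Box\phi\in\Gamma$ always implies $\phi\in\Delta$, and $|\phi|=\{\Gamma\in W:\phi\in\Gamma\}$. By the usual canonical model arguments \cite{BRV}, $\peq$ is a preorder and $|\cdot|$ is an assignment. Also, $W$ is \emph{compact}: a family of sets $|\phi|$ with the finite intersection property has non-empty intersection. We call the sets $|\phi|$ \emph{definable}, and write $\OO$ for the lattice of definable upsets.

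Whether $\nE\phi$ or $\nB^{\phi,\alpha,\beta}\psi$ belongs to $\Gamma\in W$ depends only on the sets defined by its arguments. For $\nE$ this follows from the common axioms. For belief it follows from definability if $\lambda=\flat u$. In the other logics, use $\sf K$ and universality for $\psi$, and cut and success for the superscripts. We may therefore write definable sets inside formulas. We write $\overline D$ for $W\setminus D$.

For the rest of this section let $\lambda\neq\flat u$, and fix $\Gamma\in W$. For $D,U,R,Y\in\OO$ with $D\subseteq U\cap R\cap Y$, say that $\Gamma$ \emph{accepts} $(D,U,R;Y)$ if $\nB^{\overline D,U,R}\,Y\in\Gamma$.

\begin{lemma}\label{rules}\
\begin{enumerate}
\item A belief formula $b$ belongs to $\Gamma$ iff $\Gamma$ accepts $r(b)$.
\item For fixed $D,U,R$, the family of those $Y$ for which $(D,U,R;Y)$ is accepted contains $U\cap R$, and is closed under finite intersections and under supersets in $\OO$.
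\item If $D\subseteq D'$, $R\subseteq R'$, and $\Gamma$ accepts $(D,U,R;U')$ and $(D',U',R';Y')$, then it accepts $(D,U,R;Y')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 is plausibility. Item 2 follows from success, $\sf K$ and universality. Item 3 is cut, since $D'\cup U'=U'$ and $D'\cup Y'=Y'$.
\end{proof}

A step is \emph{admissible} for $\Gamma$ if it obeys all rules that $\Gamma$ accepts.

\begin{lemma}\label{witness}
Let $b\notin\Gamma$ be a belief formula with $r(b)=(D,U,R;Y)$. Then some admissible step violates $r(b)$. If $\lambda=u$, it can be taken of the form $(D,D\cup\up v,R)$ with $v$ maximal in $\overline D$.
\end{lemma}

\begin{proof}
Let $T$ be the intersection of all $Y'$ such that $(D,U,R;Y')$ is accepted. Then $D\subseteq T\subseteq U\cap R$. By compactness and Lemma \ref{rules}(2), a set $Y'\in\OO$ includes $T$ iff $(D,U,R;Y')$ is accepted. So $T\not\subseteq Y$, and $(D,T,R)$ violates $r(b)$. By the same equivalence, Lemma \ref{rules}(3) says that this step is admissible.

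Now let $\lambda=u$ and pick $v\in T\setminus Y$. Then $v\notin D$, and the step $(D,D\cup\up v,R)$ violates $r(b)$. If $\nB^{\overline D,U,R}\gamma\in\Gamma$, then Lemma \ref{rules}(1) gives $T\subseteq|\Box_{\overline D}\,\gamma|$. Hence
\begin{equation}\label{inT}
\nB^{\overline D,U,R}\gamma\in\Gamma\quad\text{implies}\quad\gamma\in v.
\end{equation}
Suppose $v\peq v'\notin D$. By maximality and \eqref{inT}, $\Diamond\psi\in v'$ for all $\psi\in v$, so $v'\peq v$. Thus $v$ is maximal in $\overline D$.

For admissibility, let $(D',U',R';Y')$ be accepted, with $D\subseteq D'$, $R\subseteq R'$ and $v\in U'$. Locality gives $\nB^{\overline{D'},\top,R'}(U'\to Y')\in\Gamma$. Then cut gives $\nB^{\overline D,U,R}(\overline{D'}\to(U'\to Y'))\in\Gamma$. By \eqref{inT}, $v\in D'\cup Y'=Y'$. Hence $D\cup\up v\subseteq Y'$.
\end{proof}

In the flat case, steps must be joined into chains. We first do this for finitely many beliefs at a time.

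\begin{lemma}\label{finchain}
Let $\lambda=\flat$, and let $\Theta$ be a finite set of belief formulas in $\Gamma$.
\begin{enumerate}
\item For each belief formula $b\notin\Gamma$, some finite chain in $\OO$ satisfies $\Theta$ but not $b$.
\item If $\nE\phi\in\Gamma$, some finite chain in $\OO$ satisfies $\Theta$ and has a member $X\subseteq|\phi|$ with $\nE X\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two sides of the finiteness axiom are satisfied by the same finite chains. So we may assume that all third superscripts are $\top$, and we write $(D,U;Y)$ for $(D,U,W;Y)$. Let $L$ be a finite sublattice of $\OO$ containing $\emp$, $W$, the entries of the rules of $\Theta$, and the entries of $r(b)$ in case 1 or $|\Box\phi|$ in case 2.

For $D\subseteq U$ in $L$, let $\nu(D,U)$ be the least $Y\in L$ such that $(D,U;Y)$ is accepted. It exists by Lemma \ref{rules}(2), and $D\subseteq\nu(D,U)\subseteq U$. The step from $D$ to $\nu(D,U)$ obeys every accepted rule $(D',U';Y')$ with entries in $L$. Indeed, suppose $D\subseteq D'$ and $\nu(D,U)\subseteq U'$. Then $(D,U;U')$ is accepted, hence so is $(D,U;Y')$, and $\nu(D,U)\subseteq Y'$. By \eqref{chain}, any chain made of such steps satisfies $\Theta$.

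Iterating $D\mapsto\nu(D,U)$ leads to a fixed point $D_0\subseteq U$, and by success
\begin{equation}\label{stuck}
\nB^{\overline{D_0},U}\bot\in\Gamma.
\end{equation}
If $U=W$, then consistency gives $D_0=W$. So any sequence of such steps starting at $\emp$ can be continued to a chain.

(1) Let $r(b)=(D,U;Y)$. Iterate $\nu(\cdot,D)$ from $\emp$ to a fixed point $D_0\subseteq D$. An instance of caution is
\[\nB^{\overline{D_0},D}\bot\wedge\nB^{\overline{D_0},U}\,Y\to\nB^{\overline D,U}\,Y.\]
Its first premise is in $\Gamma$ and its conclusion is not. So $(D_0,U;Y)$ is not accepted, that is, $\nu(D_0,U)\not\subseteq Y$. The step from $D_0$ to $\nu(D_0,U)$ therefore violates $r(b)$. Take this step and continue to $W$.

(2) Let $U=|\Box\phi|$, so that $\nE U\in\Gamma$. Iterate $\nu(\cdot,U)$ from $\emp$ to a fixed point $X$. By \eqref{stuck} and flatness, $\nE X\in\Gamma$. Now continue to $W$.
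\end{proof}

Call a chain a \emph{$\Gamma$-chain} if it satisfies all belief formulas in $\Gamma$ and, for each non-empty definable $P$, has a least member meeting $P$.

\begin{lemma}\label{limit}
Let $\lambda=\flat$.
\begin{enumerate}
\item For each belief formula $b\notin\Gamma$, some $\Gamma$-chain does not satisfy $b$.
\item If $\nE\phi\in\Gamma$, some $\Gamma$-chain has a member $X\subseteq|\phi|$ such that $X\subseteq|\psi|$ always implies $\nE\psi\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each finite set $\Theta$ of belief formulas in $\Gamma$, take a chain $\C_\Theta$ from the corresponding item of Lemma \ref{finchain}. Fix an ultrafilter on these indices that contains all sets $\{\Theta:\Theta\supseteq\Theta_0\}$; ``almost all'' refers to it. For $t\in\prod_\Theta\C_\Theta$ define the upset
\[\lim t=\bigcap\{U\in\OO:t_\Theta\subseteq U\text{ for almost all }\Theta\}.\]
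An upset is included in $|\gamma|$ iff it is included in $|\Box\gamma|\in\OO$. So compactness gives, for every $\gamma$,
\begin{equation}\label{los}
\lim t\subseteq|\gamma|\iff t_\Theta\subseteq|\gamma|\text{ for almost all }\Theta.
\end{equation}
Given $t$ and $t'$, one of $t_\Theta\subseteq t'_\Theta$ and $t'_\Theta\subseteq t_\Theta$ holds for almost all $\Theta$. Hence the limits form a chain $\C$.

Let $P$ be non-empty and definable, and let $t^P_\Theta$ be the least member of $\C_\Theta$ meeting $P$. By \eqref{los}, $\lim t$ meets $P$ iff $t_\Theta\supseteq t^P_\Theta$ for almost all $\Theta$. So $\lim t^P$ is the least member of $\C$ meeting $P$. Now apply \eqref{los} to $t^P$ and the formulas $P\to\alpha\wedge\beta$ and $P\to\psi$. It shows that $\C$ satisfies $\nB^{P,\alpha,\beta}\psi$ iff almost all $\C_\Theta$ do. For $P=\emp$ this is trivial. Hence $\C$ is a $\Gamma$-chain, and item 1 follows.

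For item 2, let $X$ be the limit of the members $X_\Theta$ given by Lemma \ref{finchain}(2). By \eqref{los}, $X\subseteq|\phi|$. If $X\subseteq|\psi|$, then some $X_\Theta\subseteq|\psi|$, and so $\nE\psi\in\Gamma$.
\end{proof}

\section{Completeness}\label{comp}

We can now put the pieces together.

\begin{theorem}\label{main}
For each $\lambda\in\{g,\flat,u,\flat u\}$, the logics $\logic^*_\lambda$ and $\logic^+_\lambda$ are sound and strongly complete for $\K_\lambda$.
\end{theorem}

\begin{proof}
Soundness is Theorem \ref{sound}. In $\logic^+_\lambda$ every formula is provably equivalent to a static one, so it suffices to treat $\logic^*_\lambda$. Extend a given consistent set to $\Gamma_0$, and form $W$ as in Section \ref{syn}. By Theorem \ref{reptheo}, we only need a layered model of the right kind that fits $|\cdot|$.

For $\lambda\neq\flat$, put $E(\Gamma)=\{U\in\OO:\nE U\in\Gamma\}$. By the common axioms this family contains $W$ and omits $\emp$, and it has a member included in $|\phi|$ iff $\nE\phi\in\Gamma$.

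\emph{Case $g$.} Let $F(\Gamma)$ be the sum of the pools of all steps admissible for $\Gamma$. There is such a step, namely $(\emp,\emp,\emp)$. Lemma \ref{step}(1) shows that we have a layered model. By Lemmas \ref{step}(2), \ref{rules}(1) and \ref{witness}, $F(\Gamma)$ satisfies exactly the belief formulas in $\Gamma$.

\emph{Case $u$.} Do the same, using only the admissible steps $(S,T,N)$ for which $T\setminus S$ is empty or a cluster. These suffice, since in Lemma \ref{witness} the set $\up v\setminus D$ is the cluster of $v$. By the uniformity axioms, $E$ and $F$ are constant. The pool is separating by Lemma \ref{step}(3).

\emph{Case $\flat$.} Let $F(\Gamma)$ be the sum of all $\Gamma$-chains. Let $E(\Gamma)$ consist of $W$ and the sets $X$ given by Lemma \ref{limit}(2). These are non-empty because $\nE\bot\notin\Gamma$, and there is at least one because $\nE\top\in\Gamma$. The model fits by Lemma \ref{limit}. Its truth sets are thus definable, so it is stably flat by the definition of a $\Gamma$-chain.

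\emph{Case $\flat u$.} Let $F(\Gamma)=\OO$, with a singleton index set. This pool is separating by the definition of $\peq$, and $E$ is constant by $E$-uniformity. By compactness, $P$-scenarios have non-empty cores for all definable $P$. So Lemma \ref{cores}(2) and (3), together with definability, show that the pool satisfies exactly the belief formulas in $\Gamma$. The model fits and is stably flat.
\end{proof}

\section{Finite models and complexity}\label{fin}

\begin{theorem}\label{finite}
Satisfiability for $\L^*$ is in {\sc ExpTime} over $\K_g$ and $\K_\flat$, and in {\sc PSpace} over $\K_u$ and $\K_{\flat u}$. All four logics $\logic^+_\lambda$ are decidable. Moreover, $\logic^+_\flat$ is weakly complete for finite evidence models, and $\logic^+_{\flat u}$ for finite uniform evidence models.
\end{theorem}

The last claim cannot extend to the other two logics, since $\nB\bot$ is satisfiable only in infinite evidence models.

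By the recursion laws, it suffices to consider a formula $\chi\in\L^*$. Let $\Sigma$ be the least subformula-closed set that contains $\chi$, $\nE\top$ and $\nE\bot$, contains $\Box\phi$ along with $\nE\phi$, and contains the four formulas defining $r(b)$ along with each belief formula $b$. Its cardinality is linear in the length of $\chi$.

\begin{proof}[Proof for $\lambda\in\{g,\flat\}$]
A \emph{type} is a set $s\subseteq\Sigma$ that respects the Booleans, contains $\phi$ whenever it contains $\Box\phi$, and contains $\nE\top$ but not $\nE\bot$. Put $s\peq t$ iff every formula $\Box\phi$ in $s$ is in $t$. For a set $H$ of types let $|\phi|_H=\{t\in H:\phi\in t\}$, and define $r_H(b)$ from these sets. A \emph{basic set} is an intersection of sets $|\Box\phi|_H$ with $\Box\phi\in\Sigma$, the empty intersection being $H$. Say that $s$ is \emph{supported} in $H$ if:
\begin{enumerate}
\item for each $\nA\phi\in\Sigma\setminus s$ some $t\in H$ omits $\phi$, and for each $\Box\phi\in\Sigma\setminus s$ some $t\seq s$ in $H$ omits $\phi$;
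\item for each $\nE\phi\in s$ there is a basic $X\subseteq|\Box\phi|_H$ with $X\not\subseteq|\Box\psi|_H$ for all $\nE\psi\in\Sigma\setminus s$;
\item for each belief formula $b\in\Sigma\setminus s$, some step of basic sets violates $r_H(b)$ and obeys $r_H(b')$ for all belief formulas $b'\in s$.
\end{enumerate}
If $\lambda=\flat$, we require in addition that each set in (2) and each step in (3) belong to a chain of basic sets all of whose steps obey these rules $r_H(b')$. A chain of basic sets has at most $|\Sigma|+1$ members, so support can be tested by exhaustive search in exponential time.

The algorithm runs through all $\Delta\subseteq\Sigma$. It starts from the set $H_\Delta$ of types $s\supseteq\Delta$ such that, for $\nA\phi\in\Sigma$, we have $\nA\phi\in s$ iff $\phi\in\Delta$. It deletes unsupported types as long as there are any. It accepts if, for some $\Delta$, a type containing $\chi$ survives. All this takes exponential time.

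Suppose it accepts, with surviving set $H$. By (1), $|\cdot|_H$ is an assignment on $\Sigma$. Let $E(s)$ consist of $H$ and the sets chosen in (2), which are non-empty because $\nE\bot\notin s$. For $\lambda=g$, let $F(s)$ be the sum of $\F(\emp,\emp,\emp)$ and the pools of the steps chosen in (3). For $\lambda=\flat$, let it be the sum of the chains chosen for (2) and (3). This layered model fits, by Lemma \ref{step} and \eqref{chain}. So $\chi$ is satisfiable by Theorem \ref{reptheo}. For $\lambda=\flat$ the resulting evidence model has at most $3|\Sigma|2^{|\Sigma|}$ worlds.

Conversely, suppose $\chi$ is satisfiable in $\K_\lambda$. Then it is consistent, and we form $W$ with $\chi\in\Gamma_0$. Put $\Delta=\{\phi\in\Sigma:|\phi|=W\}$ and $H_0=\{\Gamma\cap\Sigma:\Gamma\in W\}\subseteq H_\Delta$. It suffices to show that the members of $H_0$ are supported in every $H$ with $H_0\subseteq H\subseteq H_\Delta$. Condition (1) is clear. For $X\subseteq W$ define the basic set
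\[h(X)=\bigcap\{|\Box\phi|_H:\Box\phi\in\Sigma,\ X\subseteq|\Box\phi|\}.\]
It contains $\Gamma\cap\Sigma$ for all $\Gamma\in X$. So, for $\Box\phi\in\Sigma$, we have $h(X)\subseteq|\Box\phi|_H$ iff $X\subseteq|\Box\phi|$. Also $h$ is monotone, $h(\emp)=\emp$ because $\Box\bot\in\Sigma$, and $h(W)=H$ by the choice of $\Delta$. Hence $h$ maps steps to steps and chains to chains, and a step obeys $r(b)$ iff its image obeys $r_H(b)$. If $(S,T,N)$ violates $r(b)=(D,U,R;Y)$, then $S\subseteq D$ and $T\not\subseteq D$. So $h(S)\neq h(T)$, and a violating step of a chain is still a step of its image.

Conditions (2) and (3) now follow by applying $h$. For $\lambda=g$, apply it to $|\Box\phi|$ and to the steps of Lemma \ref{witness}. For $\lambda=\flat$, apply it to the chains of Lemma \ref{finchain}, with $\Theta$ the set of belief formulas in $\Gamma\cap\Sigma$.
\end{proof}

\begin{proof}[Proof for $\lambda\in\{u,\flat u\}$]
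We reduce to the language with only $\Box$ and $\nA$, over preorders. There satisfiability is in {\sc PSpace} and implies finite satisfiability. This well-known fact follows from the corresponding one for $\sf S4$ \cite{Ladner,BRV}. One guesses the truth values of the $\nA$-subformulas, which leaves an $\nA$-free formula $\gamma$ to be made true everywhere and $\nA$-free formulas $\eta_i$ to be made true somewhere. One then takes a disjoint union of finite rooted models of the formulas $\Box\gamma\wedge\eta_i$.

Guess a set $\Delta$ of $\nE$-formulas and belief formulas from $\Sigma$, containing $\nE\top$ but not $\nE\bot$. Let $\phi^\Delta$ result from $\phi$ by replacing its outermost subformulas of these two kinds by $\top$ if they are in $\Delta$, and by $\bot$ otherwise. Let $\eta$ be the conjunction of $\chi$ and the following formulas:
\begin{itemize}
\item[(a)] $\pA(\Box\phi\wedge\neg\psi)$, for $\nE\phi\in\Delta$ and $\nE\psi\in\Sigma\setminus\Delta$.
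\item[(b)] If $\lambda=\flat u$: for each belief formula $b\in\Sigma$, the right side of its definability axiom, negated if $b\notin\Delta$.
\item[(c)] If $\lambda=u$: for each $b=\nB^{\phi,\alpha,\beta}\psi\in\Sigma\setminus\Delta$, the formula $\pA(\Diamond\phi\wedge\Box(\Diamond\phi\to\Diamond\delta_b))$. Here $\delta_b$ is the conjunction of $\Box_\phi\alpha\wedge\Box_\phi\beta\wedge\neg\Box_\phi\psi$ and, for all $\nB^{\phi',\alpha',\beta'}\psi'\in\Delta$,
\[\nA(\Box\neg\phi\to\Box\neg\phi')\wedge\nA(\Box_\phi\beta\to\Box_{\phi'}\beta')\wedge\Box_{\phi'}\alpha'\to\Box_{\phi'}\psi'.\]
\end{itemize}
Let $r(b)=(D,U,R;Y)$. Then $\delta_b$ holds at $v$ iff $(D,D\cup\up v,R)$ is a step that violates $r(b)$ and obeys the rules of all belief formulas in $\Delta$. The formula $\eta^\Delta$ has polynomial length. We show that $\chi$ is satisfiable in $\K_\lambda$ iff some $\eta^\Delta$ is satisfiable in a preorder.

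If $\chi$ is satisfiable, form $W$ with $\chi\in\Gamma_0$, and choose $\Delta$ according to $\Gamma_0$. All members of $W$ agree on the formulas being replaced. So it suffices that $\eta\in\Gamma_0$. For (a) this follows from the common axioms, and for (b) from definability. For (c), Lemma \ref{witness} gives a point of $|\delta_b|$ that is maximal in $\overline D=|\Diamond\phi|$.

Conversely, take a finite preorder satisfying $\eta^\Delta$, and let $|\phi|$ be the truth set of $\phi^\Delta$. At every world take the evidence $\{|\Box\phi|:\nE\phi\in\Delta\}$. By (a), these sets are non-empty and give the $\nE$-formulas of $\Sigma$ the right values. If $\lambda=\flat u$, take the pool of all upsets. The model fits on $\Sigma$ by (b) and Lemma \ref{cores}, and Theorem \ref{reptheo} gives a finite uniform evidence model of $\chi$.

If $\lambda=u$, then for each $b$ in (c) choose a point above its witness that is maximal in $|\Diamond\phi|$. This point sees some $v\in|\delta_b|\subseteq|\Diamond\phi|$, which is therefore also maximal in $|\Diamond\phi|$. Take the sum of $\F(\emp,\emp,\emp)$ and the pools of the resulting steps $(D,D\cup\up v,R)$. By Lemma \ref{step} we get a uniform layered model that fits on $\Sigma$, and Theorem \ref{reptheo} applies.
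\end{proof}

\section{Back to the basic language}\label{bas}

The four logics of \cite{BFP} can be presented over $\L$ as follows. The logic $\logic_g$, there called $\logic$, has our common axioms and rules, $\sf K$ and universality for $\nB$, and $\nB\phi\to\nB\Box\phi$. The logic $\logic_\flat$ adds $\nE\phi\to\pB\phi$. The logic $\logic_u$ adds instead the uniformity schemes and
\begin{equation}\label{oldmax}
\pB(\Diamond\alpha\wedge\beta)\to\pB(\alpha\wedge\Diamond\beta).
\end{equation}
Finally, $\logic_{\flat u}$ has all of these and the conciseness axiom $\nB\phi\to\Diamond\Box\phi$.

A \emph{relational model}, called a general or extended model in \cite{BFP}, is a tuple $\langle W,E,B,\peq,V\rangle$. Here $E$ is as in an evidence model, $\peq$ is a preorder, $\nB$ is the box of the relation $B$, and all evidence sets and all successor sets $B(w)$ are upsets. It is \emph{flat} if each member of $E(w)$ meets $B(w)$. It is \emph{uniform} if $E(w)$ and $B(w)$ are constant and $B(w)$ consists of maximal points. An evidence model gives a relational model of the same kind, with $B(w)$ the union of the cores of the $\top$-scenarios of $E(w)$.

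We use one result of \cite{BFP}, the canonical model part of its Theorem 5: \emph{$\logic_g$, $\logic_\flat$ and $\logic_u$ are sound and strongly complete for all, flat and uniform relational models, respectively.}

\begin{lemma}\label{rel}
Let $\lambda\in\{g,\flat,u\}$. A subset of $\L$ satisfiable in a relational model of kind $\lambda$ is satisfiable in $\K_\lambda$. If $\lambda=\flat$ and the relational model is finite, the set has a finite evidence model.
\end{lemma}

\begin{proof}
Keep $W,\peq,E$ and $V$. For $g$, put $F(w)=\F(\emp,B(w),W)$. For $u$, take the sum of the pools $\F(\emp,C,W)$, where $C$ is empty or a cluster included in $B(w)$. For $\flat$, take the sum of the chains $\{\emp,X\cap B(w),X,W\}$ with $X\in E(w)$. In each case the union of the cores of the $\top$-scenarios projects onto $B(w)$, so truth in $\L$ is unchanged. Now apply Theorem \ref{reptheo}.
\end{proof}

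\begin{lemma}\label{filt}
Let $\lambda\in\{g,\flat,u\}$. A formula of $\L$ satisfiable in a relational model of kind $\lambda$ is satisfiable in a finite one.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a finite subformula-closed set that contains the formula, and contains $\Box\psi$ along with $\nE\psi$ or $\nB\psi$. Let $q(w)$ be the set of members of $\Sigma$ true at $w$. Order $H=q[W]$ by inclusion of $\Box$-formulas, and let $X^\sharp$ be the upset of $H$ generated by $q[X]$. If $X$ is an upset and $\Box\psi\in\Sigma$, then $X\subseteq\ts\psi$ iff all members of $X^\sharp$ contain $\psi$. Choose $w_s\in q^{-1}(s)$, and put
\[E'(s)=\{X^\sharp:X\in E(w_s)\},\qquad B'(s)=B(w_s)^\sharp.\]
With the natural valuation, induction shows that the members of $\Sigma$ true at $s$ are those in $s$. Flatness is preserved.

In the uniform case the points of $B'(s)$ may fail to be maximal. There are only finitely many sets $q[C]$ with $C$ a cluster included in $B(w)$. Add a new copy of each, as a cluster unrelated to all other points. At every point, let the $B$-successors be the new points, and let the evidence consist of the sets $X^\sharp$ above and the enlarged universe. This model is uniform. The induction still goes through: the new points carry exactly the types in $q[B(w)]$, and the clause for $\Box$ holds at them because $\up v=C$ for $v\in C$.
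\end{proof}

The following theorem confirms the three conjectures of \cite[Section 6.1]{BFP}.

\begin{theorem}\label{basic}
Each $\logic_\lambda$ is sound and strongly complete for $\K_\lambda$, so that $\logic^+_\lambda$ is a conservative extension of it. Moreover:
\begin{enumerate}
\item $\logic_{\flat u}$ is sound and strongly complete for flat uniform evidence models;
\item $\logic_\flat$ is sound and weakly complete for finite evidence models;
\item $\logic_g$ and $\logic_u$ are sound and weakly complete for their finite relational models.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\lambda\neq\flat u$, everything follows from the quoted result and Lemmas \ref{rel} and \ref{filt}. Conciseness is valid on flat uniform evidence models by Lemma \ref{cores}(3), so $\logic_{\flat u}$ is sound for them. By Theorem \ref{main}, it remains to show that $\logic_{\flat u}$ proves every $\phi\in\L$ that $\logic^*_{\flat u}$ proves.

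First, $\logic_{\flat u}$ proves $\nB\psi\leftrightarrow\nA\Diamond\Box\psi$. From left to right use uniformity and conciseness. Conversely, \eqref{oldmax} with $\alpha=\Box\psi$ and $\beta=\neg\psi$ gives $\nB(\Diamond\Box\psi\to\psi)$, and universality applies.

Now take a derivation of $\phi$ in $\logic^*_{\flat u}$. Working from the inside out, replace each belief formula by the right side of its definability axiom. The result uses only the common axioms and rules and $E$-uniformity, so it is a derivation in $\logic_{\flat u}$. By the previous paragraph, its conclusion is equivalent to $\phi$ in $\logic_{\flat u}$.
\end{proof}

\begin{theorem}\label{complexity}
For both $\L$ and $\L^*$, satisfiability is {\sc ExpTime}-complete over $\K_g$ and $\K_\flat$, and {\sc PSpace}-complete over $\K_u$ and $\K_{\flat u}$.
\end{theorem}

\begin{proof}
The upper bounds are in Theorem \ref{finite}. Every finite preorder is the plausibility order of a finite uniform evidence model, with all non-empty upsets as evidence. So {\sc PSpace}-hardness follows from that of $\sf S4$ \cite{Ladner}.

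Satisfiability in $\sf K$ with the universal modality is {\sc ExpTime}-hard \cite{Hem}. Write its box as $\nB$. Given $\chi$, let $\chi'$ be the conjunction of a new atom $p$ and the result of relativizing both modalities in $\chi$ to $p$. Any evidence model of $\chi'$ yields a Kripke model of $\chi$ by restriction to $p$. Conversely, given a Kripke model of $\chi$, make $p$ true throughout and add one $\neg p$-world, accessible from all worlds including itself. With $\peq$ the identity and $E(w)=\{W\}$, this is a flat relational model of $\chi'$. By Lemma \ref{rel}, $\chi'$ is satisfiable in $\K_\flat\subseteq\K_g$.
\end{proof}

\section{Concluding remarks}\label{conc}

Belief based on maximal consistent evidence has a decidable dynamic logic, axiomatized by finitely many schemes, with no assumption that evidence is finite or uniform. The one adjustment needed is to distinguish what a scenario entails from what it finitely entails. Some questions remain outside this paper.

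\begin{itemize}
\item \emph{Flatness without stability.} For $\L$, flat and stably flat models have the same logic. For $\L^*$ they do not, since the consistency axiom fails in $\M_0$. We have not axiomatized conditional belief over the flat classes that are not closed under evidence addition.
\item \emph{Dynamic complexity.} The recursion laws can lengthen formulas considerably. For $\L^+$ we obtain decidability, but not exact bounds.
\item \emph{Other operations.} Removal and modification of evidence lead to further static operators \cite{BP}. It would be interesting to know whether layered models can accommodate these too.
\end{itemize}

\end{document}
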